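\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\one}{\mathbf 1}

\title{On a fully nonlinear version of the Yamabe problem:\\
reflections and a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and compactness theorem of
A.~Li and Y.Y.~Li for the fully nonlinear Yamabe problem on locally
conformally flat manifolds. The solution is a Schauder fixed point in
a convex set defined by reflection inequalities. No degree theory,
classification of solutions, or prior solution of the Yamabe problem
is used.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension
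$n\ge3$. By the work of Yamabe \cite{Y}, Trudinger \cite{Tr}, Aubin
\cite{A} and Schoen \cite{S0}, the conformal class of $g$ contains a
metric of constant scalar curvature. The scalar curvature $R_g$ is
$2(n-1)$ times the trace of the Schouten tensor
\[
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
Beginning with Viaclovsky \cite{V}, many authors have asked the same
question for other symmetric functions of $\lambda(A_g)$, the vector
of eigenvalues of $A_g$ relative to $g$.

Li and Li \cite{LL2} formulated the problem as follows. Put
$\Gamma_n=\{\lambda\in\R^n\mid\lambda_i>0\ \forall i\}$. Consider an
open convex set $V\subset\R^n$, invariant under permutations of the
coordinates, whose inner unit normal $\nu$ satisfies
\begin{equation}\label{nu}
\nu(\lambda)\in\Gamma_n,\qquad \nu(\lambda)\cdot\lambda>0,
\qquad\forall\ \lambda\in\partial V,
\end{equation}
and write $\Gamma(V)=\{s\lambda\mid s>0,\ \lambda\in V\}$. The result
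which we reprove is theorem 1.1 of \cite{LL2}.

\begin{thm}[Li and Li]\label{main}
Let $n\ge3$ and $0<\alpha<1$. Suppose that $V\subset\R^n$ is open,
convex and symmetric, that $\partial V$ is nonempty and of class
$C^{4,\alpha}$, and that \eqref{nu} holds. If $(M^n,g)$ is smooth,
closed, connected and locally conformally flat, with
$\lambda(A_g)\in\Gamma(V)$ everywhere, then
\begin{equation}\label{eqV}
\lambda(A_{\hat g})\in\partial V\quad\mbox{on }M,
\qquad \hat g=u^{\frac4{n-2}}g,
\end{equation}
has a positive solution $u\in C^{4,\alpha}(M)$. Unless $(M,g)$ is
conformally diffeomorphic to the round sphere, there is a constant
$C=C(M,g,V,\alpha)$ such that every positive $C^2$ solution obeys
\begin{equation}\label{bound}
\|u\|_{C^{4,\alpha}(M,g)}+\|u^{-1}\|_{C^{4,\alpha}(M,g)}\le C.
\end{equation}
\end{thm}

\begin{rem}
The version for equations $f(\lambda(A_{\hat g}))=1$, theorem $1.1'$
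of \cite{LL2}, follows at once; see Appendix B. It includes the
$\sigma_k$-Yamabe problem on such manifolds for all $1\le k\le n$. The
Harnack and Liouville theorems of \cite{LL2} are separate results,
which are neither used nor reproved here.
\end{rem}

The proof in \cite{LL2}, which builds on \cite{LL1} (see also Guan,
Lin and Wang \cite{GLW}), first establishes \eqref{bound}. It uses the
developing map of Schoen and Yau \cite{SY}, then the classification of
solutions on $\Sn$ if that map is onto and the method of moving
spheres if it is not. For existence, the equation is deformed to the
Yamabe equation with uniform estimates. One then applies the degree
theory for fully nonlinear operators \cite{Li} and Schoen's theorem
\cite{S1} that the Yamabe equation has total degree $-1$. This remains
the standard argument; see Li and Nguyen \cite{LN2}. In other
settings, existence has been obtained by deforming to subcritical
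equations instead. This is done in \cite{LN1} with degree theory, and
by Chen, Gao and Wu \cite{CGW} with Schaefer's theorem and the
eigenvalue theorem of \cite{DN}. Both require a blow-up analysis,
based on the Liouville theorem of \cite{LL2}, which is uniform along
the deformation. The flow methods of Guan and Wang \cite{GW} and of
Sheng, Trudinger and Wang \cite{STW} use a variational structure,
which \eqref{eqV} lacks in general.

Our proof of existence does not pass through \eqref{bound}. Write
$g_w=e^{-2w}g$. The inequalities which the method of moving spheres
is designed to prove are \emph{affine} in $w$. They therefore define a
convex set $K$, and functions in $K$ have bounded oscillation. Let $f$
be homogeneous of degree one and equal to $1$ on $\partial V$. Given
$h$, let $w=Th$ solve
\[
f(\lambda(A_{g_w}))=e^{3(w-h)}.
\]
Because $3>2$, this equation has a comparison principle and is
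uniquely solvable. Its right side is a power of the ratio of two
metrics, so it keeps its form when both are reflected. Evaluating at
one minimum point then shows that $T$ preserves $K$. Schauder's
theorem gives a fixed point modulo constants, and after scaling this
solves \eqref{eqV}. For compactness we check that every solution lies
in the same set $K$. Only here are spheres moved, and a comparison of
volumes makes it unnecessary to treat quotients of $\Sn$ separately.

Several ingredients come from earlier work. Gradient bounds by
reflection on the image of the developing map go back to Schoen
\cite{S1}, and to \cite{LL1,LL2} for the present equation.
Lemma~\ref{small} and the continuation in Section 3 are the usual
moving sphere steps, as in \cite{LZ,LL1}. The closest precedent for
the invariance of $K$ is the work of Ye \cite{Ye}, extended in
\cite{GW}, where reflection inequalities are propagated along a flow.
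Auxiliary equations whose right side increases with $w$ appear in
\cite{GW}, and taking a fixed point modulo scaling is familiar from
Krein--Rutman theory. The computation in Appendix A is a variant of
that of S.~Chen \cite{Ch}. The new point, to the best of our
knowledge, is to obtain existence from the convex set $K$ and the map
$T$ which preserves it.

Apart from standard elliptic theory, standard facts on functions of
eigenvalues, and Schauder's fixed point theorem, we quote one result.
It concerns only the scalar curvature, and it is also the starting
point of \cite{LL2}.

\medskip
\noindent{\bf Theorem A} (Schoen and Yau \cite{SY}; see also
\cite{LUY}){\bf.} {\it The universal cover of a closed, connected,
locally conformally flat manifold of dimension $n\ge3$ with positive
scalar curvature is conformally diffeomorphic to a domain in $\Sn$.}
\medskip

Existence is proved in Section 2 and compactness in Section 3.
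Appendix A contains the derivative estimate, and Appendix B the
construction of $f$.

\section{Proof of the existence part of Theorem \ref{main}}

Constants may always depend on $(M,g)$, $V$ and $\alpha$. Let
$\Gamma=\Gamma(V)$ and $\one=(1,\dots,1)$. In Appendix B we show that
$\Gamma$ is an open convex cone containing $\one$, and we construct a
positive, symmetric, concave function $f\in C^{4,\alpha}_{loc}(\Gamma)$,
homogeneous of degree one, such that
\begin{gather}
\{f=1\}=\partial V,\qquad
\{f\ge c\}\mbox{ is closed in }\R^n\quad\forall\ c>0,\label{f1}\\
\nabla f\in\Gamma_n,\qquad \sum_if_{\lambda_i}\ge f(\one)>0,\qquad
\sum_i\lambda_i>0\qquad\mbox{on }\Gamma.\label{f2}
\end{gather}
The symmetric matrices $A$ with $\lambda(A)\in\Gamma$ then form an
open convex cone $U$. On $U$ the function $F(A)=f(\lambda(A))$ is
concave and locally $C^{4,\alpha}$, and
$(F^{ij})=(\partial F/\partial A_{ij})$ has the positive eigenvalues
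$f_{\lambda_i}$; see \cite{CNS} and \cite{B}.

For $g_w=e^{-2w}g$ we have
\[
A_{g_w}=\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g+A_g.
\]
Call a $C^2$ function $w$ \emph{admissible} if this tensor, written in
$g$-orthonormal frames, lies in $U$, and let $F[w]$ be the value of
$F$ on it. Solutions are always understood to be admissible. The
function $0$ is admissible by hypothesis, $F[w+c]=F[w]$ for constants
$c$, and $f(\lambda(A_{g_w}))=e^{2w}F[w]$. With $u=e^{-\frac{n-2}2w}$,
equation \eqref{eqV} becomes
\begin{equation}\label{eq}
F[w]=e^{-2w}.
\end{equation}
If $w_1$ and $w_2$ are admissible, then
\begin{equation}\label{touch}
F[w_1]\ge F[w_2]\quad\mbox{at any interior local minimum of }w_1-w_2,
\end{equation}
since $A_{g_{w_1}}\ge A_{g_{w_2}}$ there, $U$ is convex and
$(F^{ij})>0$.

\subsection{The map $T$}

The following estimate is proved in Appendix A. The square on the left
side of \eqref{gain} will be important.

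\begin{lem}\label{est}
Let $a\in\{1,-2\}$ and $b\in C^{2,\alpha}(M)$. Let $w\in C^2(M)$ solve
$F[w]=e^{aw+b}$, with $|w|+|b|\le\Lambda$. Then $w\in C^{4,\alpha}(M)$
and
\begin{equation}\label{gain}
\|w\|_{C^2}^2\le C(\Lambda)\,(1+\|b\|_{C^2}).
\end{equation}
Moreover, $\|w\|_{C^{3,\alpha}}$ is bounded in terms of $\Lambda$ and
a bound for $\|b\|_{C^2}$, and $\|w\|_{C^{4,\alpha}}$ in terms of
$\Lambda$ and a bound for $\|b\|_{C^{2,\alpha}}$.
\end{lem}

\begin{lem}\label{T}
For each $h\in C^3(M)$, the equation
\begin{equation}\label{aux}
F[w]=e^{w-3h}
\end{equation}
has a unique solution $w=Th\in C^{4,\alpha}(M)$, and
\begin{equation}\label{lip}
\|Th-T\tilde h\|_{C^0}\le3\|h-\tilde h\|_{C^0},\qquad
\|Th\|_{C^0}\le3\|h\|_{C^0}+C.
\end{equation}
\end{lem}

\begin{proof}
Let $w,\tilde w$ be solutions for $h,\tilde h$. At a minimum of
$w-\tilde w$, \eqref{touch} gives $w-\tilde w\ge3(h-\tilde h)$.
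Exchanging the two, we get uniqueness and the first inequality in
\eqref{lip}. The second follows because $0$ is the solution for
$h_0=-\frac13\log F[0]$.

Consider the set of $t\in[0,1]$ for which \eqref{aux} is solvable with
$(1-t)h_0+th$ in place of $h$. It contains $0$. It is open by the
implicit function theorem: the linearization of $F[w]-e^{w-3h}$ is
elliptic with negative zeroth order coefficient, hence invertible from
$C^{2,\alpha}$ to $C^{\alpha}$. It is closed by \eqref{lip} and
Lemma~\ref{est}, limits being admissible by \eqref{f1}. So it contains
$1$.
\end{proof}

\subsection{The convex set $K$}

By \eqref{f2}, $R_g>0$. Theorem A allows us to write $M=\Omega/G$,
where $\Omega$ is a domain in $\Sn=\R^n\cup\{\infty\}$ and $G$ is the
group of deck transformations. These are conformal, hence are M\"obius
transformations. If $G$ is trivial, then $\Omega$ is compact and so
equals $\Sn$. In that case a multiple of the round metric solves
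\eqref{eqV}, since $\one\in\Gamma$, and nothing more is claimed.
\emph{From now on $G$ is nontrivial.}

We lift $g$, and all functions on $M$, to $\Omega$. Write
$g=\rho^{-2}g_{\Sn}$ on $\Omega$, where $g_{\Sn}$ is the round metric,
and set $\rho=0$ on $\Sn\setminus\Omega$.

\begin{lem}\label{rho}
The function $\rho$ is continuous on $\Sn$.
\end{lem}

\begin{proof}
Let $y_k\in\Omega$ tend to a point of $\partial\Omega$. It suffices to
show that $\rho(y_k)\to0$ along a subsequence. As $M$ is compact, we
may assume that $y_k=\gamma_kx_k$, with $x_k\to x\in\Omega$ and with
distinct $\gamma_k\in G$. Take a round ball $Q\subset\Omega$ about $x$
whose translates under $G$ are disjoint. The spherical radii $t_k$ of
the disjoint round balls $\gamma_kQ$ tend to $0$. Let $g_Q$ denote the
Poincar\'e metric of $Q$. Near $x$ we have $g\ge c\,g_Q$ for some
$c>0$. Applying $\gamma_k$, we find for large $k$ that
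\[
g\ge c\,g_{\gamma_kQ}\ge c\,\cot^2(t_k/2)\,g_{\Sn}\qquad\mbox{at }y_k.
\qedhere
\]
\end{proof}

For a Euclidean ball $B_s(x)$ with closure in $\Omega$, let
\[
\tau(y)=x+\frac{s^2(y-x)}{|y-x|^2},\qquad
D=\tau\big(\Omega\setminus B_s(x)\big)\subset\overline{B_s(x)}.
\]
For $w\in C^2(M)$, define $w^\tau$ on $D$ by $\tau^*g_w=g_{w^\tau}$.
Curvature commutes with pullback. So if $w$ is admissible, then so is
$w^\tau$, and
\begin{equation}\label{inv}
e^{2w^\tau}F[w^\tau]=\big(e^{2w}F[w]\big)\circ\tau\qquad\mbox{on }D.
\end{equation}
With $|\tau'|$ the stretching factor of $\tau$ in the round metric,
set
\begin{equation}\label{d}
d_{x,s}[w]:=w-w^\tau
=w-w\circ\tau+\log\frac{\rho\,|\tau'|}{\rho\circ\tau}
\qquad\mbox{on }D,
\end{equation}
and $d_{x,s}[w]:=+\infty$ on $\overline{B_s(x)}\setminus D$. Since $w$
is bounded, Lemma~\ref{rho} shows that $d_{x,s}[w](y)$ is continuous
in $(s,y)$, with values in $(-\infty,+\infty]$. It vanishes on
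$\partial B_s(x)$.

To express it in Euclidean terms, write $g_w=e^{2\psi}|dy|^2$ on
$\Omega\setminus\{\infty\}$, with $\psi=+\infty$ off $\Omega$. For a
unit vector $\theta$ and $0<t\le s$,
\begin{equation}\label{polar}
d_{x,s}[w](x+t\theta)=\Psi(s^2/t)-\Psi(t),\qquad
\Psi(t):=\log t+\psi(x+t\theta).
\end{equation}

\begin{lem}\label{small}
Let $w\in C^2(M)$, and let $E\subset\Omega\setminus\{\infty\}$ be
compact. There is $s_0>0$ such that $d_{x,s}[w]\ge0$ for all $x\in E$
and $0<s\le s_0$.
\end{lem}

\begin{proof}
Choose $\delta>0$ and $C$, independent of $x\in E$ and $\theta$, such
that $\Psi$ is increasing and $\Psi(t)\le\log t+C$ on $(0,\delta]$.
Since $\rho$ and $w$ are bounded, $g_w$ dominates a multiple of
$g_{\Sn}$. After enlarging $C$, this gives $\Psi(t)\ge-\log t-C$ for
$t\ge\delta$. Let $0<t\le s\le s_0:=\min\{\delta,e^{-C}\}$. If
$s^2/t\le\delta$, then $\Psi(s^2/t)\ge\Psi(t)$ by monotonicity.
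Otherwise $\Psi(s^2/t)-\Psi(t)\ge-2\log s-2C\ge0$.
\end{proof}

Every point of $M$ has a lift other than $\infty$, so some compact set
$E_0\subset\Omega\setminus\{\infty\}$ projects onto $M$. Fix a compact
neighborhood $E$ of $E_0$ in $\Omega\setminus\{\infty\}$, and fix
$\gamma\in G$ other than the identity. It has no fixed point in
$\Omega$. Using Lemma~\ref{small}, fix $r>0$ so small that $E$
contains the closed $r$-neighborhood of $E_0$ and
\begin{equation}\label{r}
\overline{B_r(x)}\subset\Omega,\qquad
\overline{B_r(x)}\cap\gamma\overline{B_r(x)}=\emptyset,\qquad
d_{x,r}[0]\ge0,\qquad\forall\ x\in E.
\end{equation}
Define
\[
K=\{w\in C^2(M)\mid d_{x,r}[w]\ge0\ \mbox{ for all }x\in E\}.
\]
Its elements need not be admissible. By \eqref{d} and \eqref{r}, $K$
is closed and convex, contains $0$, and is invariant under the
addition of constants.

\begin{lem}\label{osc}
There is a constant $C_0$ such that $\max_Mw-\min_Mw\le C_0$ for all
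$w\in K$.
\end{lem}

\begin{proof}
Given $y\in E_0$ and a unit vector $\theta$, take $x=y-r\theta\in E$
and $s=r$ in \eqref{polar}. Then $\Psi(r^2/t)\ge\Psi(t)$ for $t\le r$,
so
\[
0\le\Psi'(r)=r^{-1}+\theta\cdot\nabla\psi(y).
\]
Hence $|\nabla\psi|\le r^{-1}$ on $E_0$. The smooth function $\psi+w$
does not depend on $w$, and $E_0$ projects onto $M$. Therefore
$|\nabla w|\le C$ on the connected manifold $M$.
\end{proof}

\subsection{The fixed point}

\begin{lem}\label{key}
If $h\in K\cap C^3(M)$, then $Th\in K$.
\end{lem}

\begin{proof}
Let $w=Th$ and $x\in E$, and let $\tau$ be the inversion in
$\partial B_r(x)$. We have $e^{2w}F[w]=e^{3(w-h)}$ and
$(w-h)\circ\tau=w^\tau-h^\tau$. So \eqref{inv} gives
\[
F[w^\tau]=e^{w^\tau-3h^\tau}\qquad\mbox{on }D.
\]
Suppose that the minimum of $d_{x,r}[w]$ over $\overline{B_r(x)}$ is
negative. It is then attained at an interior point of $D$. At that
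point \eqref{touch} gives $w-3h\ge w^\tau-3h^\tau$, that is,
\[
d_{x,r}[w]\ge3\,d_{x,r}[h]\ge0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of existence]
Fix $p\in M$. Let $T_0h=Th-(Th)(p)$ and, for $N>0$,
\[
K_N=\{h\in K\cap C^3(M)\mid h(p)=0,\ \|h\|_{C^2}\le N\}.
\]
This is a nonempty closed convex subset of $C^3(M)$. For $h\in K_N$,
Lemma~\ref{osc} and \eqref{lip} bound $|h|$ and $|Th|$ independently
of $N$. By \eqref{gain},
\[
\|T_0h\|_{C^2}\le C_1\sqrt{1+N},
\]
with $C_1$ independent of $N$. Fix $N$ with $C_1\sqrt{1+N}\le N$. Then
$T_0(K_N)\subset K_N$ by Lemma~\ref{key}.

By Lemma~\ref{est}, $T_0(K_N)$ is bounded in $C^{3,\alpha}$, hence
precompact in $C^3$. Together with \eqref{lip}, this shows that $T_0$
is continuous on $K_N$ in the $C^3$ topology. Schauder's theorem
\cite[corollary 11.2]{GT} says that a continuous map of a nonempty
closed convex subset of a Banach space into itself has a fixed point
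if its image is precompact. Thus $Th=h+c$ for some $h\in K_N$ and some
constant $c$. It follows that $h$ is admissible, belongs to
$C^{4,\alpha}(M)$, and satisfies
\[
F[h]=F[Th]=e^{c-2h}.
\]
So $w=h-c/2$ solves \eqref{eq}.
\end{proof}

\section{Proof of the compactness part of Theorem \ref{main}}

We keep the notation of Section 2. In particular $G$ is nontrivial.

\begin{lem}\label{all}
Every solution $w\in C^2(M)$ of \eqref{eq} belongs to $K$.
\end{lem}

\begin{proof}
Fix $x\in E$, and write $B_s=B_s(x)$ and $d_s=d_{x,s}[w]$. The set
$J=\{s\in(0,r]\mid d_s\ge0\}$ is nonempty by Lemma~\ref{small}, and
closed in $(0,r]$ by continuity. We show that it is open in $(0,r]$,
which gives $r\in J$.

Let $s\in J$. By \eqref{inv}, both $w$ and $w^\tau$ solve \eqref{eq}
on $D$. Subtracting the equations and using the convexity of $U$, we
see that $d_s\ge0$ satisfies a homogeneous linear elliptic equation
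with coefficients continuous on $D$. The interior of $D$ is connected,
because removing a closed ball from the domain $\Omega$ leaves it
connected. Also, $D$ contains a collar of $\partial B_s$ in
$\overline{B_s}$.

If $d_s$ vanished identically on $D$, then $\tau$ would be a
$g_w$-isometry from $D$ onto $\Omega\setminus B_s$, and so
\[
\mathrm{Vol}_{g_w}(\Omega\setminus B_s)\le\mathrm{Vol}_{g_w}(B_s)
=\mathrm{Vol}_{g_w}(\gamma B_s)<\infty.
\]
This is impossible, since by \eqref{r} the set $\Omega\setminus B_s$
contains a neighborhood of $\gamma\overline{B_s}$. The strong maximum
principle and the Hopf lemma now give $d_s>0$ in $B_s$ and
$\partial_td_s<0$ on $\partial B_s$, where $t=|y-x|$.

By \eqref{polar}, there is $\epsilon>0$ such that $\partial_td_{s'}<0$
on $\{s-\epsilon\le t\le s'\}$ for all $s'$ close to $s$. As $d_{s'}=0$
at $t=s'$, we get $d_{s'}\ge0$ on this annulus. On the compact set
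$\overline{B_{s-\epsilon}}$, continuity gives $d_{s'}>0$ for $s'$
close to $s$. So $J$ is open.
\end{proof}

\begin{proof}[Proof of \eqref{bound}]
Let $w$ solve \eqref{eq}. Comparing $w$ with $0$ in \eqref{touch}, we
have $e^{-2w}\ge F[0]$ at a minimum of $w$, and $e^{-2w}\le F[0]$ at a
maximum. Thus $\min w\le C$ and $\max w\ge-C$. Lemmas \ref{all} and
\ref{osc} then give $|w|\le C$. Lemma~\ref{est}, with $a=-2$ and
$b=0$, gives $\|w\|_{C^{4,\alpha}}\le C$. Since
$u=e^{-\frac{n-2}2w}$, this proves \eqref{bound} and completes the
proof of Theorem~\ref{main}.
\end{proof}

\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{est}]
Take finitely many charts, in each of which $g=e^{-2\varphi}|dx|^2$
near $\overline{B_1}$, such that the balls $B_{1/2}$ cover $M$. In one
of them, put $v=w+\varphi$ and $z=aw+b-2\varphi$. The equation reads
\begin{equation}\label{flat}
F\big(P-\tfrac12|\nabla v|^2I\big)=e^z,\qquad
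P:=\nabla^2v+\nabla v\otimes\nabla v.
\end{equation}
A $C^2$ solution of an elliptic equation which is $C^{2,\alpha}$ in
all its arguments is of class $C^{4,\alpha}$ \cite[lemma 17.16]{GT}.
So $w\in C^{4,\alpha}(M)$.

For a unit vector $\xi$, let $H(x,\xi)=P_{\xi\xi}+\mathrm{tr}\,P$.
Matrices in $U$ have positive trace, so
$\mathrm{tr}\,P>\frac n2|\nabla v|^2$, or equivalently
$\Delta v>\frac{n-2}2|\nabla v|^2$. In particular $|P|$ is at most a
constant times the largest eigenvalue of $P$. Since $n\ge3$, these
inequalities give
\begin{equation}\label{H}
C^{-1}\big(|\nabla v|^2+|\nabla^2v|\big)\le\max_\xi H(\cdot,\xi)
\le C|\nabla^2v|.
\end{equation}

With $F^{ij}$ evaluated at the matrix in \eqref{flat}, let
\[
L=F^{ij}(\partial_{ij}+2v_i\partial_j-\delta_{ij}v_k\partial_k),
\qquad \mathcal F=\sum_iF^{ii}\ge f(\one).
\]
Differentiate \eqref{flat} once and twice in a constant direction
$\xi$. By the concavity of $F$,
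\[
Lv_\xi=e^zz_\xi,\qquad
Lv_{\xi\xi}\ge e^z(z_{\xi\xi}+z_\xi^2)-2F^{ij}v_{i\xi}v_{j\xi}
+\mathcal F|\nabla v_\xi|^2.
\]
Adding $L(v_\xi^2)=2e^zv_\xi z_\xi+2F^{ij}v_{i\xi}v_{j\xi}$ cancels
the negative quadratic term. Since
$z_\xi^2+2v_\xi z_\xi\ge-v_\xi^2$, we obtain
\begin{equation}\label{LP}
LP_{\xi\xi}\ge\mathcal F|\nabla v_\xi|^2+e^z(z_{\xi\xi}-v_\xi^2).
\end{equation}

Let $\eta=1-|x|^2$ and $Z=1+\|w\|_{C^2}+\|b\|_{C^2}$. Then
$e^z\le C$ and $|\nabla^2z|\le CZ$, where $C$ now depends also on
$\Lambda$. The maximum $m$ of $\eta^2H$ over $|x|\le1$, $|\xi|=1$ is
positive, so it is attained at some $(x_0,\xi)$ with $x_0\in B_1$. Fix
this $\xi$. Sum \eqref{LP} over $\xi$ and the $n$ coordinate
directions, and use \eqref{H} and $\mathcal F\ge f(\one)$. At $x_0$
this gives
\[
LH\ge\mathcal F\,(C^{-1}H^2-CH-CZ).
\]
At $x_0$ we also have $\nabla H=-2H\nabla\eta/\eta$ and
$|\nabla v|\le CH^{1/2}$, so
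\[
0\ge L(\eta^2H)=\eta^2LH+HL(\eta^2)-8HF^{ij}\eta_i\eta_j
\ge\eta^2LH-C\mathcal FH(1+\eta H^{1/2}).
\]
Multiplying by $\eta^2/\mathcal F$ yields $m^2\le C(Z+m+m^{3/2})$, and
hence $m^2\le CZ$. By \eqref{H}, applied in each $B_{1/2}$,
\[
\|w\|_{C^2}^2\le C\,(1+\|w\|_{C^2}+\|b\|_{C^2}).
\]
Absorbing the middle term on the right gives \eqref{gain}.

By \eqref{gain} and \eqref{f1}, the matrices in \eqref{flat} stay in a
compact subset of $U$ determined by $\Lambda$ and a bound for
$\|b\|_{C^2}$. The infimum of the tangent planes of $F$ over this set
is concave and uniformly elliptic on all symmetric matrices, and it
agrees with $F$ on the set. So \eqref{flat} is a concave, uniformly
elliptic equation for $\nabla^2v$, in which $\nabla v$ and $z$ have
controlled Lipschitz norms. The Evans--Krylov estimate
\cite[theorems 6.6 and 8.1]{CC} bounds $\|w\|_{C^{2,\beta}}$ for some
$\beta>0$. Schauder estimates for the differentiated equation then
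bound $\|w\|_{C^{3,\alpha}}$ using $\|b\|_{C^{1,\alpha}}\le
C\|b\|_{C^2}$, and $\|w\|_{C^{4,\alpha}}$ using
$\|b\|_{C^{2,\alpha}}$.
\end{proof}

\section{Appendix B}

We construct the function $f$ of Section 2. For $\lambda\in\R^n$, let
\[
f(\lambda)=\inf_{\mu\in\partial V}\ell_\mu(\lambda)\in[-\infty,\infty),
\qquad
\ell_\mu(\lambda)=\frac{\nu(\mu)\cdot\lambda}{\nu(\mu)\cdot\mu}.
\]
This function is concave, symmetric and positively homogeneous of
degree one. Since $\overline V$ is the intersection of its supporting
half spaces, $\overline V=\{f\ge1\}$. If $\mu\in\partial V$, then
$f(\mu)\le\ell_\mu(\mu)=1$. If $\lambda\in V$, then $s\lambda\in V$
for some $0<s<1$, so $f(\lambda)>1$. Hence $\partial V=\{f=1\}$, the
open cone $\Gamma$ is the convex set $\{f>0\}$, and
$\{f\ge c\}=c\overline V$ for $c>0$. This proves \eqref{f1}.

By \eqref{nu}, rays from the origin cross $\partial V$ transversally.
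So $(s,\mu)\mapsto s\mu$ is a $C^{4,\alpha}$ diffeomorphism from
$(0,\infty)\times\partial V$ onto $\Gamma$, and $f(s\mu)=s$ shows that
$f\in C^{4,\alpha}_{loc}(\Gamma)$. As $f\le\ell_\mu$ with equality at
$s\mu$, we have
\[
\nabla f(s\mu)=\frac{\nu(\mu)}{\nu(\mu)\cdot\mu}\in\Gamma_n,\qquad
\sum_if_{\lambda_i}(s\mu)=\ell_\mu(\one)\ge f(\one).
\]
Finally, let $\lambda\in\Gamma$ and $t=\frac1n\sum_i\lambda_i$.
Averaging $\lambda$ over permutations gives $t\one\in\Gamma$, so
$0<f(t\one)\le t\,\ell_\mu(\one)$. Since $\ell_\mu(\one)>0$, we get
$t>0$ and $\one\in\Gamma$. This proves \eqref{f2}.

\medskip
We end by deducing theorem $1.1'$ of \cite{LL2}, in the same way as is
done there. One is given an open convex symmetric cone $\Gamma$ with
$\Gamma_n\subset\Gamma\subset\{\sum_i\lambda_i>0\}$, and a concave
symmetric function
$\tilde f\in C^{4,\alpha}(\Gamma)\cap C^0(\overline\Gamma)$ which
vanishes on $\partial\Gamma$. For $\lambda\in\Gamma$ it satisfies
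$\nabla\tilde f(\lambda)\in\Gamma_n$ and
$\tilde f(s\lambda)\to\infty$ as $s\to\infty$. The set
$V=\{\tilde f>1\}$ is open, convex and symmetric, with
$\Gamma(V)=\Gamma$, and $\partial V=\{\tilde f=1\}$ is a nonempty
$C^{4,\alpha}$ hypersurface. The concave function
$s\mapsto\tilde f(s\lambda)$ tends to $\infty$, so
$\nabla\tilde f(\lambda)\cdot\lambda>0$, and \eqref{nu} holds. Thus
both conclusions of Theorem~\ref{main} hold for the equation
$\tilde f(\lambda(A_{\hat g}))=1$, $\lambda(A_{\hat g})\in\Gamma$.

\end{document}
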